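\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb,stmaryrd,url}

\newcommand{\St}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sem}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\nd}[1]{\mathbf{#1}}
\newcommand{\stt}{\mathit{st}}
\newcommand{\fm}{\mathit{fm}}
\newcommand{\dl}{\mathit{dl}}
\newcommand{\Opt}{\mathit{Opt}}
\newcommand{\del}{\mathit{del}}
\newcommand{\dep}{\mathrel{{<}{:}}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Rnn}{\mathbb{R}_{\geq 0}}

\begin{document}

\title{A Short Proof of Soundness and Completeness for Infinite-State Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Soundness and Completeness for Infinite-State Tableaux}
\institute{}
\maketitle

\begin{abstract}
The tableau method of Bradfield and Stirling proves that sets of states in an
arbitrary labeled transition system satisfy formulas of the modal mu-calculus.
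We give a short, self-contained proof that the method is sound and complete, in
the general form considered by Cleaveland and Keiren. Soundness is one induction
on the tableau and uses no ordinals. Completeness is one induction on the
formula, in which the valuation is replaced by a well-ordered family of
valuations. Neither argument involves infinite plays, approximant formulas or
operations that merge proofs. Both apply to arbitrary monotonic operators, so
the corresponding theorem for the timed mu-calculus is an instance.
\end{abstract}

\section{Introduction}

A local model checker shows that a system has a temporal property by reducing
this goal to subgoals until all of them can be discharged. For the modal
mu-calculus~\cite{Koz1983}, Stirling and Walker~\cite{SW1991} gave such a method
for finite-state systems. Bradfield and Stirling~\cite{Bra1991,BS1992} lifted it
to arbitrary transition systems by putting sets of states in the sequents. A
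proof is a finite tree, called a tableau, in which a fixpoint goal may be
discharged by referring back to an ancestor. For a least fixpoint, a dependency
relation read off from the tableau must also be well-founded. The main theorem
about the method says that a set of states satisfies a formula exactly when the
corresponding sequent has a successful tableau. Cleaveland and
Keiren~\cite{CK2023} reproved it, allowing a fixpoint to be unfolded any number
of times, and extended it to a timed mu-calculus~\cite{FC2014}.

We know of three routes to this theorem, and each needs a good deal of apparatus.
\begin{enumerate}
\item The original proof~\cite{Bra1991,BS1992} adds ordinal approximants to the
  logic. It follows Streett and Emerson~\cite{SE1989} in tracking
  \emph{signatures}, which are tuples of ordinals, along paths through the
  tableau. Ordinal annotations also underlie recent general soundness results
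  for non-wellfounded proofs~\cite{Kor2026}.
\item A tableau can be read as a strategy in a model-checking
  game~\cite{Sti2001}. One must then prove that the game captures the semantics
  and that memoryless strategies suffice on infinite arenas~\cite{EJ1991}, and
  translate between infinite plays and the success condition.
\item The proof in~\cite{CK2023} rests on a theory of \emph{support orderings}.
  For soundness it rebuilds a formula from every subtableau and shows that this
  preserves meaning. For completeness it develops quotient well-orderings for
  mutually recursive fixpoints and merges infinite families of tableaux in
  normal form.
\end{enumerate}

In this paper each direction is proved by a single induction. The contribution
lies in the induction hypotheses.

We first associate with a state at a node its \emph{exits}: the states at leaves
on which it depends and which are not discharged within the subtree of that
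node. Exits satisfy a simple recursion (Lemma~\ref{lem:exits}), and this
recursion is all that we use about the dependency relation. For soundness we
show that a state is true at a node whenever its exits are true
(Lemma~\ref{lem:sound}). For completeness we ask for one tableau that serves a
whole well-ordered family of valuations at once (Lemma~\ref{lem:complete}). A
fixpoint merely refines the family, so there is never anything to merge. All
Boolean and modal operators are covered by one case in each induction. This
yields the timed theorem of~\cite{CK2023}, and also the generalization to other
operators that is proposed there as future work.

Several ingredients are borrowed. Tagged fixpoints, and the step that handles
greatest fixpoints in Lemma~\ref{lem:sound}, come from Winskel's reduction
lemma~\cite{Win1991}. Andersen~\cite{And1993} combined tags with well-founded
induction in a different proof system for infinite-state systems. Here tags occur
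only in the soundness argument, and the proof system is unchanged. If the
recursion in Lemma~\ref{lem:complete} is unwound, its indices become
Streett--Emerson signatures, and the tableau it builds is essentially that of
Bradfield and Stirling. The strengthened hypothesis lets us deal with one
fixpoint at a time instead of with these tuples. Hofmann and
Rue{\ss}~\cite{HR2014} also argue by structural induction, for games; they obtain
memoryless strategies by merging partial strategies along a finite fixpoint
iteration. Our uniform view of the operators is the usual one for monotonic
modalities, as in the coalgebraic mu-calculus~\cite{CKP2011}. The only one of
the cited results that our proofs assume is Tarski's fixpoint theorem.

Section~\ref{sec:prelim} collects the facts about fixpoints that we need.
Sections~\ref{sec:logic} and~\ref{sec:system} define the logic and the proof
system. Soundness is proved in Section~\ref{sec:sound} and completeness in
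Section~\ref{sec:complete}. Sections~\ref{sec:search} and~\ref{sec:timed} treat
other termination criteria and timed systems, and Section~\ref{sec:concl}
concludes.

\section{Mathematical preliminaries}\label{sec:prelim}

Like~\cite{CK2023}, we assume the Axiom of Choice. For a relation $R$ we write
$R^+$ for its transitive closure and $R^*$ for its reflexive and transitive
closure. A relation $<$ is \emph{well-founded} if there is no infinite chain
$\cdots < x_2 < x_1$; in particular, $x<x$ never holds.

Fix a set $\St$, and let $\sigma$ range over $\{\mu,\nu\}$. By Tarski's
theorem~\cite{Tar1955}, a monotonic $F \colon 2^\St \to 2^\St$ has a least
fixpoint $\mu F$, which is the least $X$ with $F(X)\subseteq X$, and a greatest
fixpoint $\nu F$, which is the greatest $X$ with $X\subseteq F(X)$. Both grow
when $F$ grows pointwise. We also write $\sigma Y.\,F(Y)$ for $\sigma F$.

The following standard fact is needed only for completeness. Fix an ordinal
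$\kappa$ that has no injection into $\St$.

\begin{lemma}[Stages]\label{lem:stages}
Let $F \colon 2^\St \to 2^\St$ be monotonic and $\sigma\in\{\mu,\nu\}$. There are
sets $X_\beta\subseteq\St$, for $\beta<\kappa$, such that:
\begin{enumerate}
\item $\sigma F=\bigcup_{\beta<\kappa}F(X_\beta)$;
\item each element of $X_\beta$ lies in $F(X_\gamma)$ for some
  $\gamma\leq\beta$, with $\gamma<\beta$ if $\sigma=\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\nu$, take $X_\beta=\nu F$. For $\mu$, define
$X_\beta=\bigcup_{\gamma<\beta}F(X_\gamma)$, which gives~(2). By induction,
$X_\beta$ and $F(X_\beta)$ are contained in $\mu F$. The $X_\beta$ increase with
$\beta$, so by the choice of $\kappa$ we have $X_{\beta+1}=X_\beta$ for some
$\beta<\kappa$. Then $F(X_\beta)\subseteq X_\beta$, so $\mu F\subseteq X_\beta$,
and~(1) follows. \qed
\end{proof}

\section{The modal mu-calculus}\label{sec:logic}

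This section defines the logic in a way that treats all Boolean and modal
operators alike. Fix a labeled transition system with state set $\St$. For a set
$K$ of labels, $s\xrightarrow{K}t$ means that there is a transition from $s$ to
$t$ with a label in $K$.

\begin{definition}[Operators]\label{def:operators}
An \emph{operator} $o$ of arity $k\geq1$ assigns to each state $s$ a set
$\Opt_o(s)$ of $k$-tuples of sets of states, called its \emph{options} at $s$.
\end{definition}

An option lists, for each argument, the states at which that argument is to be
verified. The operators of the modal mu-calculus are the following.
\begin{align*}
\Opt_\land(s) &= \{\,(\{s\},\{s\})\,\}\\
\Opt_\lor(s) &= \{\,(\{s\},\emptyset),\ (\emptyset,\{s\}),\ (\{s\},\{s\})\,\}\\
\Opt_{[K]}(s) &= \{\,\{t \mid s\xrightarrow{K}t\}\,\}\\
\Opt_{\dia{K}}(s) &= \{\,\{t\} \mid s\xrightarrow{K}t\,\}
\end{align*}
Our proofs hold for any collection of operators.

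\begin{definition}[Syntax and semantics]\label{def:semantics}
Let $Z$ range over a countably infinite set of variables. Formulas are given by
\[
\Phi ::= Z \mid \lnot Z \mid o(\Phi_1,\ldots,\Phi_k) \mid \sigma Z.\Phi,
\]
where in $\sigma Z.\Phi$ the variable $Z$ must be \emph{positive} in $\Phi$,
meaning that no free occurrence of it is negated. The formulas $Z$ and $\lnot Z$
are \emph{literals}. A \emph{valuation} $\V$ maps variables to subsets of $\St$,
and
\begin{align*}
\sem{Z}{\V} &= \V(Z), \qquad
\sem{\lnot Z}{\V} = \St\setminus\V(Z), \qquad
\sem{\sigma Z.\Phi}{\V} = \sigma Y.\,\sem{\Phi}{\V[Z:=Y]},\\
\sem{o(\Phi_1,\ldots,\Phi_k)}{\V} &=
\{\,s \mid \text{some } D\in\Opt_o(s) \text{ has }
D_j\subseteq\sem{\Phi_j}{\V} \text{ for all } j\,\}.
\end{align*}
\end{definition}

For the four operators above this is the usual semantics of formulas in positive
normal form, which are the formulas allowed in the sequents of~\cite{CK2023}. As
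usual, $\sem{\Phi}{\V}$ depends only on the values of the free variables of
$\Phi$ and is monotonic in the positive ones. Bound variables can be renamed: if
$U$ does not occur in $\sigma Z.\Phi$, then
\begin{equation}\label{eq:rename}
\sem{\sigma Z.\Phi}{\V}=\sigma Y.\,\sem{\Phi[Z:=U]}{\V[U:=Y]}.
\end{equation}

\section{Base proof system}\label{sec:system}

This section recalls the proof system, following~\cite{CK2023}, and derives the
one property of its success condition that we use. Fix a valuation $\V$.

\subsection{Sequents, proof rules and tableaux}

A \emph{sequent} has the form $S\vdash_\Delta\Phi$. Here $S\subseteq\St$, and
$\Delta$ is a list of definitions $U=\sigma Z.\Psi$ of distinct variables $U$,
called \emph{constants}. Constants are positive in $\Phi$ and are never bound. A
sequent $S\vdash_\varepsilon\Phi$ with the empty list is \emph{valid} if
$S\subseteq\sem{\Phi}{\V}$.

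\begin{figure}[t]
\begin{gather*}
o\;\;\frac{S\vdash_\Delta o(\Phi_1,\ldots,\Phi_k)}
          {S_1\vdash_\Delta\Phi_1\quad\cdots\quad S_k\vdash_\Delta\Phi_k}
\quad D(s)\in\Opt_o(s)\text{ for all } s\in S,\quad
S_j=\bigcup_{s\in S}D_j(s)
\\[8pt]
\sigma Z\;\;\frac{S\vdash_\Delta\sigma Z.\Phi}
                 {S\vdash_{\Delta\cdot(U=\sigma Z.\Phi)}U}
\quad U\text{ fresh}
\qquad\quad
\text{Un}\;\;\frac{S\vdash_\Delta U}{S\vdash_\Delta\Phi[Z:=U]}
\quad \Delta(U)=\sigma Z.\Phi
\\[8pt]
\text{Thin}\;\;\frac{S\vdash_\Delta\Phi}{S'\vdash_\Delta\Phi}
\quad S\subseteq S'
\end{gather*}
\caption{Proof rules, with the goal written above its subgoals.}
\label{fig:rules}
\end{figure}

The rules are in Figure~\ref{fig:rules}. To apply rule $o$ one chooses an option
$D(s)$ for every state of the goal. For $\land$ and $[K]$ there is only one
choice. For $\lor$ a choice amounts to a cover $S=S_1\cup S_2$, and for
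$\dia{K}$ to a function selecting a $K$-successor of each state. These four
instances are therefore exactly the rules of~\cite{BS1992,CK2023}.

\begin{definition}[Partial tableaux, companions]
A \emph{partial tableau} is a finite tree labeled by sequents in which each
internal node, with its children, carries an application of a rule. Freshness of
$U$ means that $U$ does not occur in the root sequent and is introduced at no
other node. The sequent at node $\nd n$ is written
$\stt(\nd n)\vdash_{\dl(\nd n)}\fm(\nd n)$.

An \emph{Un-node} is a node to which Un is applied. The \emph{companion} of a
leaf $\nd l$ is the deepest Un-node $\nd m$ among its ancestors such that
$\fm(\nd m)=\fm(\nd l)$ and $\stt(\nd l)\subseteq\stt(\nd m)$. A leaf without a
companion is \emph{open}.
\end{definition}

\subsection{Dependencies and success}

\begin{definition}[Positions and dependencies]\label{def:dep}
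A \emph{position} is a pair $(\nd n,s)$ with $s\in\stt(\nd n)$. If rule $o$ is
applied to $\nd n$ with choice $D$ and children $\nd n_1,\ldots,\nd n_k$, put
$(\nd n,s)\to(\nd n_j,t)$ for all $j$ and all $t\in D_j(s)$. If another rule is
applied, with child $\nd c$, put $(\nd n,s)\to(\nd c,s)$.

The relations $\dep_{\nd l,\nd n}$, for leaves $\nd l$, and $\dep_{\nd n}$ are
defined by recursion on the height of $\nd n$. We have
$t\dep_{\nd l,\nd n}s$ iff
\begin{enumerate}
\item[(a)] $(\nd n,s)\to^*(\nd l,t)$, or
\item[(b)] there are an Un-node $\nd m$ and states $u,u'$ with
  $(\nd n,s)\to^+(\nd m,u)$, $u'\dep_{\nd m}^+u$ and $t\dep_{\nd l,\nd m}u'$.
\end{enumerate}
We have $t\dep_{\nd n}s$ iff $t\dep_{\nd l,\nd n}s$ for some leaf $\nd l$ whose
companion is $\nd n$.
\end{definition}

Here $\to$ is the local dependency relation of~\cite{CK2023}, and
$\dep_{\nd l,\nd n}$ and $\dep_{\nd n}$ are the extended dependency ordering and
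the companion-node ordering of that paper. The relation $\dep_{\nd n}$ is on
$\stt(\nd n)$, depends only on the subtree rooted at $\nd n$, and is empty
unless $\nd n$ is the companion of some leaf.

\begin{definition}[Successful tableaux]\label{def:success}
A partial tableau is \emph{admissible} if $\dep_{\nd n}$ is well-founded for
every Un-node $\nd n$ whose constant is defined by a $\mu$-formula. It is a
\emph{successful tableau} for $S\vdash_\varepsilon\Phi$ if it is admissible, has
this sequent at its root, and at every open leaf $\nd l$ the formula is a
literal whose variable is not a constant and
$\stt(\nd l)\subseteq\sem{\fm(\nd l)}{\V}$.
\end{definition}

\begin{remark}
This is the notion of success in~\cite{CK2023}. We omit the diamond leaves of
that paper because they are never successful. Its set of companion nodes
consists of Un-nodes, as here, although its definition of terminal leaves does
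not repeat this requirement. The requirement matters only for a leaf obtained by
Thin from an identical sequent, and there it is necessary: otherwise $\sigma Z$
followed by Thin would prove every $\nu$-formula.
\end{remark}

\subsection{Exits}

\begin{definition}[Exits]
An \emph{exit} of the position $(\nd n,s)$ is a position $(\nd l,t)$ at a leaf
such that $t\dep_{\nd l,\nd n}u$ for some $u\dep_{\nd n}^*s$, and $\nd l$ has no
companion in the subtree rooted at $\nd n$ (which includes $\nd n$). We write
$E(\nd n,s)$ for the set of exits.
\end{definition}

Exits, too, depend only on the subtree. The exits of a position at the root lie
at open leaves.

\begin{lemma}[Exit equations]\label{lem:exits}
Let $p=(\nd n,s)$ be a position.
\begin{enumerate}
\item If $\nd n$ is a leaf, then $E(p)=\{p\}$.
\item If $\nd n$ is internal and not an Un-node, then
  $E(p)=\bigcup_{p\to q}E(q)$.
\item Let $\nd n$ be an Un-node with child $\nd c$. Then $t\dep_{\nd n}s$ iff
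  $(\nd l,t)\in E(\nd c,s)$ for some leaf $\nd l$ with companion $\nd n$.
  Moreover, $E(p)$ consists of those members of the sets $E(\nd c,u)$, for
  $u\dep_{\nd n}^*s$, whose leaf does not have companion $\nd n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(1) is immediate. Put $L(\nd n,s)=\{(\nd l,t)\mid t\dep_{\nd l,\nd n}s\}$,
and let $L^*(\nd n,s)$ be the union of the $L(\nd n,u)$ with
$u\dep_{\nd n}^*s$. For internal $\nd n$ we claim that
\[
L(p)=\bigcup_{p\to q}L^*(q).
\]
Both clauses of Definition~\ref{def:dep} begin with a non-empty path from $p$.
Split off its first step $p\to q$. In clause~(a), and in clause~(b) when $q$ is
not at $\nd m$, what remains is the same clause for $q$; together these describe
$L(q)$. In clause~(b) with $q=(\nd m,u)$, what remains describes the union of the
$L(\nd m,u')$ with $u'\dep_{\nd m}^+u$, which supplies the rest of $L^*(q)$. This
proves the claim.

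If $\nd n$ is not an Un-node, then $L^*(p)=L(p)$ and $\nd n$ is not a companion.
If it is an Un-node, the claim reads $L(\nd n,u)=L^*(\nd c,u)$. Discarding the
leaves that have a companion strictly below $\nd n$ now gives (2) and~(3). \qed
\end{proof}

\section{Soundness using tags}\label{sec:sound}

In this section we show that truth passes from the exits of a position to the
position itself. At a greatest fixpoint we need to assume temporarily that some
states satisfy a constant, in a way that tolerates further unfoldings of that
constant lower in the tree. Tags provide this.

Fix an admissible partial tableau whose root has the empty definition list. For
a constant with definition $U=\sigma Z.\Phi$, write $\sigma_U$ for $\sigma$ and
$B_U$ for $\Phi[Z:=U]$. The only constants in $B_U$ are $U$ and constants
introduced above $U$, and they occur positively.

\begin{definition}[Taggings]
A \emph{tagging} $A$ assigns a set of states $A(U)$ to every constant. It is a
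tagging \emph{for} $\nd n$ if $A(U)=\emptyset$ whenever $U$ is not defined in
$\dl(\nd n)$. The valuation $\V_A$ agrees with $\V$ on variables that are not
constants. On constants it is defined, by recursion on the depth at which they
are introduced, by
\[
\V_A(U)=\sigma_U Y.\,\bigl(A(U)\cup F^A_U(Y)\bigr),
\qquad\text{where}\quad F^A_U(Y)=\sem{B_U}{\V_A[U:=Y]}.
\]
A position $(\nd n,s)$ is \emph{$A$-true} if $s\in\sem{\fm(\nd n)}{\V_A}$.
\end{definition}

By the same recursion, $\V_A(U)$ grows with $A$, and $F^A_U$ depends only on the
tags of constants introduced above $U$. In particular, an $A$-true position
stays true when tags are enlarged, and $F^A_U$ does not depend on $A(U)$.

\begin{lemma}[Truth from exits]\label{lem:sound}
Let $p=(\nd n,s)$ be a position and $A$ a tagging for $\nd n$. If all exits of
$p$ are $A$-true, then $p$ is $A$-true.
\end{lemma}
\begin{proof}
We use induction on the height of $\nd n$, for all $s$ and $A$. A tagging for
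$\nd n$ is also one for its children. If $\nd n$ is a leaf, then $p$ is its own
exit.

Suppose that $\nd n$ is internal and not an Un-node. By
Lemma~\ref{lem:exits}(2) and the induction hypothesis, every $q$ with $p\to q$
is $A$-true. For rule $o$, this says that the option $D(s)$ witnesses the
$A$-truth of $p$. For Thin, $p$ and $q$ have the same state and formula. For
rule $\sigma Z$, the new constant $U$ has $A(U)=\emptyset$, so
$\V_A(U)=\sem{\fm(\nd n)}{\V_A}$ by~\eqref{eq:rename}.

Now let $\nd n$ be an Un-node with formula $U$ and child $\nd c$. Put
\[
X=\{u\mid u\dep_{\nd n}^*s\},\qquad F=F^A_U,\qquad N=\V_A(U).
\]
Since $s\in X$, it suffices to show $X\subseteq N$. By Lemma~\ref{lem:exits}(3),
for $u\in X$ every exit of $(\nd c,u)$ is
\begin{enumerate}
\item[(i)] an exit of $p$, and hence $A$-true, or
\item[(ii)] a position $(\nd l,t)$ with $\fm(\nd l)=U$ and $t\dep_{\nd n}u$, and
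  hence with $t\in X$.
\end{enumerate}

If $\sigma_U=\mu$, we prove $u\in N$ for all $u\in X$ by well-founded induction
along $\dep_{\nd n}$. This inner induction makes the exits of kind~(ii)
$A$-true. The induction hypothesis for $\nd c$ then gives
$u\in\sem{B_U}{\V_A}=F(N)\subseteq N$.

If $\sigma_U=\nu$, obtain $A'$ from $A$ by adding $X$ to the tag of $U$. This is
again a tagging for $\nd n$, and $F^{A'}_U=F$. So $N'=\V_{A'}(U)$ satisfies
\[
N'=A(U)\cup X\cup F(N').
\]
Exits of both kinds are $A'$-true, so the induction hypothesis for $\nd c$ gives
$X\subseteq\sem{B_U}{\V_{A'}}=F(N')$. Hence $N'=A(U)\cup F(N')$. As $N$ is the
greatest solution of this equation, $X\subseteq N'\subseteq N$. \qed
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $S\vdash_\varepsilon\Phi$ has a successful tableau, then
$S\subseteq\sem{\Phi}{\V}$.
\end{theorem}
\begin{proof}
Let all tags of $A$ be empty. Neither $\Phi$ nor the formula at an open leaf
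contains a constant, so $\V_A$ and $\V$ give these formulas the same meaning.
By success, all positions at open leaves are $A$-true. Now apply
Lemma~\ref{lem:sound} to each position at the root. \qed
\end{proof}

\section{Completeness}\label{sec:complete}

This section constructs a successful tableau for every valid sequent. The
difficulty is that a tableau must fix one option for each position, while the
body of a least fixpoint has to be verified at every stage of that fixpoint. We
therefore build one tableau for many valuations, and let each position follow
the first valuation that makes it true.

\begin{definition}[Ranks]
Let $(\W_i)_{i\in I}$ be a family of valuations indexed by a well-ordered set
$I$. The \emph{rank} of a state $s$ for a formula $\Phi$ is the least $i$ such
that $s\in\sem{\Phi}{\W_i}$, if there is one. The rank of a position
$(\nd n,s)$ is the rank of $s$ for $\fm(\nd n)$.
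\end{definition}

The valuations in the family need not be related in any way. They interpret
constants just as they do other variables, so definition lists play no part in
ranks.

\begin{lemma}[Tableaux for families of valuations]\label{lem:complete}
Let $(\W_i)_{i\in I}$ be as above, and let $S\vdash_\Delta\Phi$ be a sequent such
that every state in $S$ has a rank for $\Phi$. Then this sequent is the root of
an admissible partial tableau with the following properties.
\begin{enumerate}
\item[C1.] The formula at each open leaf is a literal whose variable is free in
  $\Phi$, and every position at such a leaf has a rank.
\item[C2.] Every exit of a position $p$ at the root has rank at most that of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of operators and binders in $\Phi$, for all
families, $S$ and $\Delta$. New constants are always chosen to differ from all
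variables used so far. If $\Phi$ is a literal, the one-node tree will do.

Let $\Phi=o(\Phi_1,\ldots,\Phi_k)$. For each $s\in S$, of rank $i$ say, choose
$D(s)\in\Opt_o(s)$ with $D_j(s)\subseteq\sem{\Phi_j}{\W_i}$ for all $j$. Apply
rule $o$ with this choice. Every position at a child then has a rank, and
$p\to q$ implies that the rank of $q$ is at most that of $p$. Attach to the
children the partial tableaux given by the induction hypothesis. Admissibility
and C1 are inherited, and C2 follows from Lemma~\ref{lem:exits}(2).

Let $\Phi=\sigma Z.\Psi$. Take a fresh $U$, and put
\[
B=\Psi[Z:=U],\qquad F_i(Y)=\sem{B}{\W_i[U:=Y]},\qquad
S'=\bigcup_{i\in I}\sem{\Phi}{\W_i}.
\]
Then $S\subseteq S'$, and $\sem{\Phi}{\W_i}=\sigma F_i$ by~\eqref{eq:rename}. Let
$X_{i,\beta}$, for $\beta<\kappa$, be the sets that Lemma~\ref{lem:stages}
provides for $F_i$ and $\sigma$. Order $I\times\kappa$ lexicographically and
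consider the family
\[
\W'_{i,\beta}=\W_i[U:=X_{i,\beta}].
\]
We call ranks in this family \emph{new} and ranks in the given family
\emph{old}, and we write $r(s)$ for the new rank of $s$ for $B$. Under
$\W'_{i,\beta}$ the meanings of $U$ and $B$ are $X_{i,\beta}$ and
$F_i(X_{i,\beta})$. The two parts of Lemma~\ref{lem:stages} therefore give R1
and R2 below. R3 holds because $\W'_{i,\beta}$ and $\W_i$ differ only at $U$.
\begin{enumerate}
\item[R1.] $r(s)$ is defined iff $s\in S'$, and its first component is then the
  old rank of $s$ for $\Phi$.
\item[R2.] If $t$ has new rank $j$ for $U$, then $r(t)$ is defined and
  $r(t)\leq j$, with $r(t)<j$ if $\sigma=\mu$.
\item[R3.] If a state has a new rank for a literal other than $U$ and $\lnot U$,
  then its first component is the old rank for that literal.
\end{enumerate}

Let $\Delta'=\Delta\cdot(U=\Phi)$. Starting from $S\vdash_\Delta\Phi$, apply
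Thin, $\sigma Z$ and Un to obtain in turn
\[
S'\vdash_\Delta\Phi,\qquad
\nd m\colon\ S'\vdash_{\Delta'}U,\qquad
\nd c\colon\ S'\vdash_{\Delta'}B.
\]
By R1, the induction hypothesis applies to the last sequent and the new family.
Attach the resulting partial tableau at $\nd c$.

Consider an open leaf $\nd l$ of the attached tableau with $\fm(\nd l)=U$. By
C1, R2 and R1 we have $\stt(\nd l)\subseteq S'$, so $\nd m$ becomes its
companion. No other leaf has companion $\nd m$. If $t\dep_{\nd m}s$, then by
Lemma~\ref{lem:exits}(3) we have $(\nd l,t)\in E(\nd c,s)$ for such a leaf. The
new rank of this exit is at most $r(s)$ by C2, so R2 yields
\begin{equation}\label{eq:descent}
t\dep_{\nd m}s\quad\text{implies}\quad r(t)\leq r(s),
\text{ with } r(t)<r(s)\text{ if }\sigma=\mu.
\end{equation}
Thus $\dep_{\nd m}$ is well-founded if $\sigma=\mu$, and the whole partial
tableau is admissible.

Since $U$ is positive in $B$, the leaves that remain open carry literals whose
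variables are free in $\Phi$. They satisfy C1 by R3. For C2, let $e$ be an exit
of the root position with state $s$. By Lemma~\ref{lem:exits}(2) and~(3), $e$
lies at one of these leaves and belongs to $E(\nd c,u)$ for some
$u\dep_{\nd m}^*s$. By C2 for the attached tableau and~\eqref{eq:descent},
\[
(\text{new rank of } e)\leq r(u)\leq r(s).
\]
Taking first components and using R3 and R1, we find that the old rank of $e$ is
at most the old rank of $s$ for $\Phi$. \qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
If $S\subseteq\sem{\Phi}{\V}$, then $S\vdash_\varepsilon\Phi$ has a successful
tableau.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:complete} to the family consisting of $\V$ alone. Having a
rank then means being true under $\V$. No variable of $\Phi$ is a constant, so C1
is the condition on open leaves in Definition~\ref{def:success}. \qed
\end{proof}

The tableau so constructed is the parse tree of $\Phi$ with each binder replaced
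by the three steps Thin, $\sigma Z$ and Un. In particular, one unfolding of each
constant suffices.

\section{Proof search}\label{sec:search}

A search procedure may want to end branches by other criteria, and
Lemma~\ref{lem:sound} covers these without further work, since it makes no
assumption about the formulas at open leaves. Let $A$ be the empty tagging.
By~\eqref{eq:rename}, $\V_A$ gives every constant the meaning of its definition.
Call a leaf \emph{valid} if all its positions are $A$-true. Applying the lemma at
the root gives the following.

\begin{corollary}\label{cor:search}
If an admissible partial tableau has root $S\vdash_\varepsilon\Phi$ and all its
open leaves are valid, then $S\subseteq\sem{\Phi}{\V}$.
\end{corollary}

For example, a leaf with no states may always be accepted, as it is
in~\cite{BS1992}. In the $\nu$-complete tableaux of~\cite{CK2023}, a constant
defined by a $\mu$-formula may label a leaf only if the leaf has no states. The
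relations $\dep_{\nd n}$ for such constants are then empty, so admissibility is
automatic and the corollary shows that this variant is sound.

\section{Timed modal mu-calculus}\label{sec:timed}

This section obtains the timed results of~\cite{CK2023} by giving options for
the two timed modalities.

In a timed transition system the labels include the delays $\delta\in\Rnn$. Let
$\del(s)$ be the set of delays possible from $s$. We need only two of the axioms
for such systems, in the following form: each $\delta\in\del(s)$ leads to a
unique state, written $s+\delta$, and $\del(s)$ is downward closed in $\Rnn$. The
timed mu-calculus~\cite{FC2014} adds two binary modalities.
\begin{itemize}
\item $\exists_{\Phi_1}(\Phi_2)$ holds at $s$ iff there is $\delta\in\del(s)$
  such that $\Phi_2$ holds at $s+\delta$ and $\Phi_1$ holds at $s+\delta'$ for
  all $\delta'<\delta$.
\item $\forall_{\Phi_1}(\Phi_2)$ holds at $s$ iff for every $\delta\in\del(s)$,
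  either $\Phi_2$ holds at $s+\delta$ or $\Phi_1$ holds at $s+\delta'$ for some
  $\delta'<\delta$.
\end{itemize}
In~\cite{CK2023}, the rule for $\exists$ chooses a delay $f(s)\in\del(s)$ for
each state $s$ of the goal. The state $s$ depends on the states $s+\delta'$ with
$\delta'<f(s)$ in the first subgoal, and on $s+f(s)$ in the second. The rule for
$\forall$ chooses a delay $g(s,\delta)\leq\delta$ for each $s$ and each
$\delta\in\del(s)$. The state $s$ depends on $s+g(s,\delta)$, in the first
subgoal if $g(s,\delta)<\delta$ and in the second otherwise. In both rules a
subgoal contains exactly the states on which some state of the goal depends
there. Success is defined from these dependencies as before.

\begin{theorem}[Timed soundness and completeness]\label{thm:timed}
Let $\Phi$ be a timed formula and $S$ a set of states of a timed transition
system. Then $S\vdash_\varepsilon\Phi$ has a successful timed tableau iff
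$S\subseteq\sem{\Phi}{\V}$.
\end{theorem}
\begin{proof}
Let $\Opt_\exists(s)$ consist of the pairs
\[
\bigl(\{s+\delta'\mid\delta'<\delta\},\ \{s+\delta\}\bigr)
\qquad\text{for }\delta\in\del(s).
\]
Let $\Opt_\forall(s)$ consist of the pairs
\[
\bigl(\{s+h(\delta)\mid h(\delta)<\delta\},\
      \{s+\delta\mid h(\delta)=\delta\}\bigr)
\]
for functions $h\colon\del(s)\to\Rnn$ with $h(\delta)\leq\delta$ for all
$\delta$. With these options, Definition~\ref{def:semantics} gives the meanings
stated above. For $\exists$ this is immediate. For $\forall$, the function $h$
records for each $\delta$ either an earlier delay at which $\Phi_1$ holds, or
$\delta$ itself, in which case $\Phi_2$ must hold at $s+\delta$. Choosing an
option at each $s$ amounts to choosing $f(s)$, respectively $g(s,\cdot)$. Hence
rule $o$ and Definition~\ref{def:dep} specialize to the timed rules and their
dependencies, and Theorems~\ref{thm:sound} and~\ref{thm:complete} apply. \qed
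\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

We have proved that the infinite-state tableau method is sound and complete, with
no restriction on the transition system, the alternation of fixpoints, or the
use of Thin and Un. Beyond the exit equations, soundness needs only Tarski's
theorem and well-founded induction. Completeness needs only the stages of one
fixpoint at a time and the lexicographic product of two well-orders.

The argument applies to every monotonic operation
$O\colon(2^\St)^k\to2^\St$, because $O$ is the meaning of the operator with
$\Opt(s)=\{D\mid s\in O(D)\}$. To add a modality with a more convenient rule,
one only has to check that its options yield the intended meaning, as we did in
Section~\ref{sec:timed}.

\paragraph{Future work.}
The two inductions appear well suited to a proof assistant, although we have not
formalized them. It would also be useful to adapt them to systems of fixpoint
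equations, where the order of the equations takes the place of the nesting of
binders.

\end{document}
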